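\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\s}{\sigma}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\define}{\emph}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcounter{claimcount}[theorem]
\newcommand{\Claim}[1]{\refstepcounter{claimcount}\par\medskip\noindent{\sc Claim \theclaimcount:\ }{\sl #1}\par}
\newenvironment{claimproof}{\smallskip\noindent{\em Proof:}\ }{\hfill$\Diamond$\par\medskip}

\title[Projective subactions of strongly irreducible SFTs]{Stability and soficity of the projective subactions of strongly irreducible subshifts of finite type}
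\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pavlov and Schraudner proved that the one-dimensional projective subaction of a uniformly filling $\Z^2$-subshift of finite type is stable, hence sofic. For strongly irreducible subshifts of finite type, Schraudner extended the soficity of one-dimensional projective subactions to every dimension. We settle two cases left by these results: stability in dimension $d\geq 3$, and soficity along sublattices of higher rank. Let $X$ be a strongly irreducible $\Z^d$-subshift of finite type. We prove that $X$ is stable along every line, with a margin independent of the line. In particular, every nontrivial translation of $X$ has the shadowing property. We also prove that the projective subaction of $X$ along a sublattice of any rank is sofic. Neither proof assumes that $X$ has a periodic point. For block gluing subshifts of finite type, we determine the hyperplanes along which soficity always holds.
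\end{abstract}

\maketitle

\section*{Introduction}

A subshift of finite type (SFT) is the set of colorings of $\Z^d$ that obey finitely many local rules, and a sofic subshift is a factor of an SFT. Restricting the configurations of an SFT to a sublattice $L$ gives a subshift of lower dimension, called its projective subaction, or projective subdynamics, along $L$. This operation can create a great deal of complexity. By the simulation theorems of~\cite{Hochman-2009,Durand-Romashchenko-Shen-2012,Aubrun-Sablik-2013}, every effective subshift is a factor of such a restriction.

The complexity comes from rules which are checked far away from $L$. Pavlov and Schraudner~\cite{Pavlov-Schraudner-2015} call a projective subaction \emph{stable} when it is already determined by the rules checked within a bounded distance of $L$. A stable projective subaction is sofic. It is natural to expect that a strong mixing condition forces stability, or at least soficity, and two results go in this direction. For a $\Z^2$-SFT with the uniform filling property, the projective subaction on a row is stable~\cite{Pavlov-Schraudner-2015}. For a strongly irreducible $\Z^d$-SFT, the projective subactions of rank one are sofic, and every mixing sofic $\Z$-subshift arises in this way~\cite{Schraudner-2015}.

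To our knowledge, two questions on strongly irreducible SFTs have remained open. Are the projective subactions of rank one stable when $d\geq3$? Are the projective subactions of rank at least two sofic? Both questions meet the same difficulty. Strong irreducibility glues patterns which are already known to be globally admissible, whereas local rules only certify local admissibility. In the plane one can use periodic points to pass from one notion to the other. For $d\geq 3$ it is not known whether a strongly irreducible SFT has a periodic point~\cite[Problem~7.5]{Hochman-2025}.

In this article we answer both questions positively. We do not settle the problem of periodic points, and the proofs do not depend on it.

In Section~\ref{section:Stability} we prove stability along lines, and more generally along Lipschitz curves (Theorem~\ref{theorem:Stability}). We insert copies of one fixed pattern across a locally admissible tube. They cut the tube into cells which communicate through a bounded number of sites, however wide the tube is. The sets of possible cells then form a decreasing sequence of finite sets, which must stabilize. As a consequence, every nontrivial translation has the shadowing property (Corollary~\ref{cor:Shadowing}).

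In Section~\ref{section:Soficity} we prove soficity in every rank, for all symbolic factors of the subaction (Theorem~\ref{theorem:Sofic}). It suffices to find some nonempty sofic family of globally admissible surroundings of $L$. The points with a period in $L$ give such a family, thanks to the simulation theorem. Thus the theorem which produces non-sofic projective subactions in general is used here to rule them out.

In Section~\ref{section:BlockGluing} we show that strong irreducibility cannot be replaced by block gluing. In rank $d-1$ this gives an exact answer: soficity holds for all block gluing SFTs if and only if $L$ lies in a coordinate hyperplane (Corollary~\ref{cor:Hyperplane}).

\section{Definitions}

\subsection{Subshifts}

Let $\A$ be a finite alphabet and let $d\geq2$. We write $\|\cdot\|$ for the supremum norm, which is used for all distances and diameters. The canonical basis of $\Z^d$ is $(e_1,\dots,e_d)$, and $Q_n=[-n,n]^d\cap\Z^d$. A \define{box} is a product of finite intervals of integers.

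The group $\Z^d$ acts on the compact space $\A^{\Z^d}$ by $(\s^vx)_p=x_{p+v}$. A \define{subshift} is a closed invariant subset. All subshifts that we study are assumed to be nonempty. A \define{pattern} is an element of $\A^E$, where the \define{support} $E\subset\Z^d$ may be infinite. The restriction of $x$ to $E$ is denoted $x|_E$.

\subsection{Classes of subshifts}

A subshift is \define{of finite type} if it is the set of configurations avoiding a finite list of finite patterns. It is \define{effective} if it is the set of configurations avoiding a recursively enumerable list of finite patterns. It is \define{sofic} if it is the image of an SFT under a continuous equivariant map, which can be taken letter to letter.

We use the following standard facts. A finite subshift is of finite type. Sofic subshifts are closed under products, factors and intersection with an SFT. If the action on a sofic subshift is restricted to a sublattice of finite index, then grouping the letters of a fundamental domain gives a sofic subshift again.

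For an SFT $X$ we fix a list of forbidden patterns, and an integer $r\geq1$ bounding the diameters of their supports. A pattern is \define{locally admissible} if no translate of a forbidden pattern occurs inside its support. It is \define{admissible} if it is the restriction of a point of $X$. By compactness,
\begin{equation}\label{eq:Compactness}
\begin{array}{l}
\text{for every $R$ there is $R'\geq R$ such that the restriction to $Q_R$}\\
\text{of any locally admissible pattern on $Q_{R'}$ is admissible.}
\end{array}
\end{equation}

The only deep result that we need is the simulation theorem. It is due to Aubrun and Sablik~\cite{Aubrun-Sablik-2013} and to Durand, Romashchenko and Shen~\cite{Durand-Romashchenko-Shen-2012}, who improved a theorem of Hochman~\cite{Hochman-2009}. We use it in the form stated in~\cite[Theorem~1.1]{Crumiere-Sablik-Schraudner-2013}.

\begin{theorem}\label{theorem:Simulation}
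Let $j\geq1$ and let $\Sigma\subset\B^{\Z^j}$ be an effective subshift. Let $\widetilde\Sigma\subset\B^{\Z\times\Z^j}$ be the set of configurations $(i,u)\mapsto s_u$ with $s\in\Sigma$. Then $\widetilde\Sigma$ is sofic.
\end{theorem}

\subsection{Projective subactions and stability}

Let $L\subset\Z^d$ be a sublattice of rank $k$ with $1\leq k<d$. The \define{projective subaction} of a subshift $X$ along $L$ is
\[P_L(X)=\{x|_L : x\in X\},\]
viewed as a subshift on $L\simeq\Z^k$. More generally, a \define{symbolic factor of $X$ along $L$} is the image of a continuous map $\phi:X\to\B^L$, with $\B$ finite, which commutes with $\s^v$ for all $v\in L$. We say that $L$ is \define{axial} if its rational span is generated by vectors of the canonical basis.

\begin{definition}
An SFT $X$ is \define{stable along $L$} if for every $n\in\N$ there is $t\geq n$ such that the restriction to $L+Q_n$ of any locally admissible pattern on $L+Q_t$ is admissible.
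\end{definition}

The case $n=0$ is the stability of $P_L(X)$ in the sense of~\cite{Pavlov-Schraudner-2015}. It implies that $P_L(X)$ is sofic, since the locally admissible patterns on $L+Q_t$ form an SFT on $L$.

\subsection{Gluing conditions}

We say that $X$ \define{glues} two sets $E,F\subset\Z^d$ if for all $x,y\in X$ there is $z\in X$ with $z|_E=x|_E$ and $z|_F=y|_F$. Let $g\in\N$. We recall three conditions, see~\cite{Boyle-Pavlov-Schraudner-2010,Robinson-Sahin-2001}. The subshift $X$
\begin{itemize}
\item is \define{strongly irreducible} with gap $g$ if it glues all sets $E,F$ with $\dist(E,F)>g$;
\item has the \define{uniform filling property} with gap $g$ if it glues every box $E$ and the complement of $E+Q_g$;
\item is \define{block gluing} with gap $g$ if it glues all boxes $E,F$ with $\dist(E,F)>g$.
\end{itemize}
Each condition implies the next one. By compactness, the last two remain true for products of intervals which may be unbounded, such as coordinate half-spaces. Up to a change of the gap, strong irreducibility is invariant under a change of basis of $\Z^d$.

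\section{Stability along lines}\label{section:Stability}

\subsection{Tubes around curves}

In this section a point of $\Z^d$ is written $(i,w)$ with $i\in\Z$ and $w\in\Z^{d-1}$. Let $I\subset\Z$ be an interval. A \define{curve} on $I$ is a map $\gamma:I\to\Z^{d-1}$ such that $\|\gamma(i)-\gamma(i')\|\leq|i-i'|$ for all $i,i'\in I$. For $n\in\N\cup\{\infty\}$, the \define{tube} of radius $n$ around $\gamma$ is
\[T_n(\gamma)=\{(i,w) : i\in I,\ \|w-\gamma(i)\|\leq n\}.\]
When $I=\Z$, the Lipschitz condition gives
\begin{equation}\label{eq:Tube}
T_n(\gamma)+Q_a\subset T_{n+2a}(\gamma)\qquad\text{for all }n,a\in\N.
\end{equation}

\begin{theorem}\label{theorem:Stability}
Let $X\subset\A^{\Z^d}$ be a strongly irreducible SFT. For every $n\in\N$ there is $t\geq n$ with the following property. For every curve $\gamma$ on $\Z$ and every locally admissible pattern $u$ on $T_t(\gamma)$, the restriction of $u$ to $T_n(\gamma)$ is admissible.
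\end{theorem}

\begin{proof}
Let $g$ be the gap of $X$ and fix a point $x^\star\in X$. Put
\[m=n+2g\qquad\text{and}\qquad \ell=r+g.\]
For $j\in\Z$, define the \define{slab} $S_j$ and the \define{cell} $C_j$ by
\[S_j=[j\ell,\ j\ell+r-1]\times\Z^{d-1},\qquad C_j=[j\ell,\ (j+1)\ell+r-1]\times\Z^{d-1}.\]
We have $C_{j-1}\cap C_j=S_j$, and non-consecutive cells are disjoint. Every set of diameter at most $r$ lies in some cell. Distinct slabs are at distance greater than $g$.

\medskip
\noindent\textbf{Screened cells.}
A \define{piece} is a curve $\eta$ on $[0,\ell+r-1]$ with $\eta(0)=0$. There are finitely many pieces, and $T_\infty(\eta)=C_0$ for each of them. Let $m<a\leq\infty$. A pattern on $T_a(\eta)$ is \define{screened} if
\begin{itemize}
\item it agrees with $x^\star$ on $S_0\cap\big(T_a(\eta)\setminus T_m(\eta)\big)$, and
\item it agrees with $\s^{-(\ell,\eta(\ell))}x^\star$ on $S_1\cap\big(T_a(\eta)\setminus T_m(\eta)\big)$.
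\end{itemize}
Let $\mathcal P_a$ be the set of pairs $(\eta,p)$, where $\eta$ is a piece and $p$ is a pattern on $T_m(\eta)$ which extends to a screened, locally admissible pattern on $T_a(\eta)$.

\Claim{There is an integer $s>m$ such that $\mathcal P_s=\mathcal P_\infty$.}\label{claim:Stabilize}
\begin{claimproof}
The set $\mathcal P_{m+1}$ is finite, because there are finitely many pieces and each $T_m(\eta)$ is finite. Restricting patterns shows that $\mathcal P_{a+1}\subset\mathcal P_a$. So the sequence $(\mathcal P_a)_{m<a<\infty}$ is constant from some index $s$ on. By compactness, $\mathcal P_\infty$ is the intersection of this sequence.
\end{claimproof}

Put $R=s+g+2r$, let $R'$ be given by~\eqref{eq:Compactness}, and put $t=2R'$. These integers depend only on $X$ and $n$, and $t>s$.

Now fix a curve $\gamma$ on $\Z$, and write $T_a$ for $T_a(\gamma)$. For $j\in\Z$ put
\[c_j=(j\ell,\gamma(j\ell)),\qquad H_j=S_j\cap(T_s\setminus T_m),\qquad U_j=H_j+Q_g.\]
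We call $H_j$ the $j$-th \define{screen}. We record three facts on these finite sets.
\begin{enumerate}
\item The set $U_j$ does not meet $T_n$. Indeed $T_n+Q_g\subset T_m$ by~\eqref{eq:Tube}, and $H_j$ does not meet $T_m$.
\item The set $U_j$ does not meet $H_i$ for $i\ne j$, since $\dist(S_i,S_j)>g$.
\item We have $U_j+Q_r\subset c_j+Q_R$, since $H_j\subset c_j+Q_{s+r}$. Moreover $c_j+Q_{R'}\subset T_t$ by~\eqref{eq:Tube}.
\end{enumerate}

\Claim{Let $u$ be a locally admissible pattern on $T_t$ and let $j\in\Z$. There is a locally admissible pattern $u'$ on $T_t$ which agrees with $u$ outside $U_j$ and with $\s^{-c_j}x^\star$ on $H_j$.}\label{claim:OneScreen}
\begin{claimproof}
By (3) and~\eqref{eq:Compactness}, there is $y\in X$ which agrees with $u$ on $c_j+Q_R$. The set $H_j$ is at distance greater than $g$ from the complement of $U_j$. So there is $z\in X$ which agrees with $\s^{-c_j}x^\star$ on $H_j$ and with $y$ outside $U_j$. Let $u'$ be equal to $z$ on $U_j$ and to $u$ on $T_t\setminus U_j$. Then $u'$ agrees with $z$ on all of $c_j+Q_R$.

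Consider a subset of $T_t$ of diameter at most $r$. If it meets $U_j$, then it lies in $c_j+Q_R$ by (3), and $u'$ agrees with $z$ on it. Otherwise $u'$ agrees with $u$ on it. In neither case does it carry a forbidden pattern.
\end{claimproof}

In Claim~\ref{claim:OneScreen} the new pattern is locally admissible on the same tube as the old one. The operation can therefore be repeated indefinitely.

\Claim{Let $u$ be a locally admissible pattern on $T_t$. There is a locally admissible pattern $\bar u$ on $T_t$ which agrees with $u$ on $T_n$, and with $\s^{-c_j}x^\star$ on $H_j$ for every $j\in\Z$.}\label{claim:AllScreens}
\begin{claimproof}
Apply Claim~\ref{claim:OneScreen} successively for $j=0,1,-1,2,-2,\dots$ Each site belongs to finitely many sets $U_j$, so the patterns converge. Their limit $\bar u$ is locally admissible. By (1), no step changes $T_n$. By (2), no step changes a screen written earlier.
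\end{claimproof}

\noindent\textbf{Extension of the cells.}
Let $u$ be locally admissible on $T_t$, and let $\bar u$ be given by Claim~\ref{claim:AllScreens}. For $j\in\Z$ consider the piece $\eta_j(i)=\gamma(j\ell+i)-\gamma(j\ell)$. We have
\[C_j\cap T_a=c_j+T_a(\eta_j)\qquad\text{and}\qquad c_{j+1}=c_j+(\ell,\eta_j(\ell)).\]
Hence the restriction of $\bar u$ to $C_j\cap T_s$, moved back to $T_s(\eta_j)$, is screened and locally admissible. Its restriction to $T_m(\eta_j)$ thus defines an element of $\mathcal P_s$, and so of $\mathcal P_\infty$ by Claim~\ref{claim:Stabilize}. This gives a locally admissible pattern $x^j$ on the whole cell $C_j$ such that
\[x^j=\bar u\ \text{ on }C_j\cap T_m,\qquad x^j=\s^{-c_j}x^\star\ \text{ on }S_j\setminus T_m,\qquad x^j=\s^{-c_{j+1}}x^\star\ \text{ on }S_{j+1}\setminus T_m.\]

The patterns $x^{j-1}$ and $x^j$ agree on $S_j=C_{j-1}\cap C_j$. So the $x^j$ are the restrictions of one configuration $x\in\A^{\Z^d}$. A forbidden pattern in $x$ would lie in a single cell, hence $x\in X$. Finally $x$ agrees with $\bar u$ on $T_m$, and therefore with $u$ on $T_n$.
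\end{proof}

\subsection{Lines and shadowing}

For an affine line $D\subset\R^d$, let $N_a(D)$ be the set of points of $\Z^d$ at distance at most $a$ from $D$.

\begin{corollary}\label{cor:Lines}
Let $X$ be a strongly irreducible $\Z^d$-SFT. For every $n\in\N$ there is $t\geq n$ such that, for every affine line $D$, the restriction to $N_n(D)$ of any locally admissible pattern on $N_t(D)$ is admissible. In particular, $X$ is stable along every sublattice of rank one.
\end{corollary}

\begin{proof}
After one of finitely many permutations of the coordinates, $D$ is the graph of an affine map $h:\R\to\R^{d-1}$ whose coordinates have slopes in $[-1,1]$. Rounding down each coordinate of $h$ at the integers gives a curve $\gamma$. We have
\[N_n(D)\subset T_{2n+1}(\gamma)\qquad\text{and}\qquad T_a(\gamma)\subset N_{a+1}(D)\ \text{ for all }a\in\N.\]
The first assertion follows from Theorem~\ref{theorem:Stability}, applied with radius $2n+1$. For the second, let $L=\Z v$ and $D=\R v$. Then $L+Q_n\subset N_n(D)$ and $N_t(D)\subset L+Q_{t+\|v\|}$.
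\end{proof}

A homeomorphism $f$ of a compact metric space $(X,\rho)$ has the \define{shadowing property} if for every $\varepsilon>0$ there is $\delta>0$ such that the following holds. Whenever $(x^i)_{i\in\Z}$ satisfies $\rho(f(x^i),x^{i+1})<\delta$ for all $i$, there is $y\in X$ with $\rho(f^i(y),x^i)<\varepsilon$ for all $i$.

\begin{corollary}\label{cor:Shadowing}
Let $X$ be a strongly irreducible $\Z^d$-SFT and let $v\in\Z^d\setminus\{0\}$. Then $\s^v:X\to X$ has the shadowing property.
\end{corollary}

\begin{proof}
Let $n\in\N$, let $t$ be given by stability along $L=\Z v$, and put $M=t+r$. Suppose that $\s^vx^i$ and $x^{i+1}$ agree on $Q_M$ for all $i$, where $x^i\in X$. We must find $y\in X$ such that $\s^{iv}y$ and $x^i$ agree on $Q_n$ for all $i$.

Define $u_{iv+p}=x^i_p$ for $i\in\Z$ and $p\in Q_M$. This is consistent. Indeed, suppose that $iv+p=i'v+p'$ with $i<i'$ and $p,p'\in Q_M$. The points $p,p-v,\dots,p'$ all lie in $Q_M$ by convexity, so $x^i_p=x^{i+1}_{p-v}=\dots=x^{i'}_{p'}$.

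A set of diameter at most $r$ which meets $L+Q_t$ lies in some $iv+Q_M$. Hence $u$ is locally admissible on $L+Q_t$. Its restriction to $L+Q_n$ extends to a point $y\in X$, which is the required one.
\end{proof}

\section{Soficity in every rank}\label{section:Soficity}

\begin{theorem}\label{theorem:Sofic}
Let $X$ be a $\Z^d$-SFT and let $L\subset\Z^d$ be a sublattice of rank $k$, with $1\leq k<d$. Assume one of the following:
\begin{enumerate}
\item[(a)] $X$ is strongly irreducible;
\item[(b)] $X$ has the uniform filling property and $L$ is axial;
\item[(c)] $X$ is block gluing, $L$ is axial and $k=d-1$.
\end{enumerate}
Then every symbolic factor of $X$ along $L$ is sofic. In particular $P_L(X)$ is sofic.
\end{theorem}

For $k=1$, soficity under mixing hypotheses is the subject of~\cite{Pavlov-Schraudner-2015,Schraudner-2015}. The proof below covers all ranks. Put
\[W_n=\Z^k\times[-n,n]^{d-k}.\]
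For a subshift $Y\subset\A^{\Z^d}$ put $Y[n]=\{y|_{W_n} : y\in Y\}$. We view $Y[n]$ as a $\Z^k$-subshift on the alphabet $\A^{[-n,n]^{d-k}}$.

\subsection{A sofic family of surroundings suffices}

As we recall it, the rank one argument of~\cite{Schraudner-2015} rests on gluing a neighborhood of $L$ into a fixed exterior. We let the exterior range over a sofic family.

\begin{proposition}\label{prop:Criterion}
Let $X$ be a $\Z^d$-SFT, let $n,g\in\N$ and put $m=n+g+r$. Assume that $X$ glues $W_n$ and the complement of $W_{n+g}$, and that $X[m]$ contains a nonempty sofic subshift $Z$. Then $X[n]$ is sofic.
\end{proposition}

\begin{proof}
Let $S$ be the set of pairs $(u,z)$ such that $u$ is a locally admissible pattern on $W_m$, $z\in Z$, and $u=z$ on $W_m\setminus W_{n+g}$. It is cut out by finitely many local rules from the product of a full $\Z^k$-shift with $Z$. So $S$ is sofic. We show that its image under the factor map $(u,z)\mapsto u|_{W_n}$ is $X[n]$.

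Let $(u,z)\in S$ and choose $y\in X$ with $y|_{W_m}=z$. Let $x$ be equal to $u$ on $W_m$ and to $y$ elsewhere. Then $x=y$ outside $W_{n+g}$. A set of diameter at most $r$ either lies in $W_m$ or misses $W_{n+g}$, so it carries no forbidden pattern. Hence $x\in X$ and $u|_{W_n}\in X[n]$.

Conversely, let $x\in X$. Choose $z\in Z$, and $y\in X$ with $y|_{W_m}=z$. There is $x'\in X$ equal to $x$ on $W_n$ and to $y$ outside $W_{n+g}$. Then $(x'|_{W_m},z)$ belongs to $S$ and is mapped to $x|_{W_n}$.
\end{proof}

\subsection{Points with one period}

If $X$ has a point with finite orbit, this orbit provides the subshift $Z$. In general we only have points with one period. They come from the classical first step in the construction of periodic points in the plane, see~\cite{Ward-1994,Lightwood-2003}.

\begin{proposition}\label{prop:Period}
Let $X$ be a block gluing $\Z^d$-SFT with gap $g$, and put $N=r+g+1$. For each $i\in\{1,\dots,d\}$, the SFT
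\[X^{(i)}=\{x\in X : \s^{Ne_i}x=x\}\]
is nonempty.
\end{proposition}

\begin{proof}
Let $x\in X$. There is $z\in X$ equal to $x$ on $\{p : p_i\leq r\}$ and to $\s^{-Ne_i}x$ on $\{p : p_i\geq N\}$. Thus $z_{p+Ne_i}=z_p$ whenever $0\leq p_i\leq r$. Let $y$ be the configuration of period $Ne_i$ which agrees with $z$ on $\{p : 0\leq p_i<N\}$. It also agrees with $z$ on $\{p : 0\leq p_i\leq N+r\}$. Every set of diameter at most $r$ can be moved into this last set by a multiple of $Ne_i$. Hence $y\in X$.
\end{proof}

\begin{proposition}\label{prop:Reference}
In the setting of Proposition~\ref{prop:Period}, let $1\leq k<d$ and $m\in\N$.
\begin{enumerate}
\item The $\Z^k$-subshift $X^{(1)}[m]$ is sofic.
\item If $k=d-1$, the $\Z^k$-subshift $X^{(d)}[m]$ is sofic.
\end{enumerate}
\end{proposition}

\begin{proof}
For (2), a point of $X^{(d)}$ is determined by its restriction to $\Z^{d-1}\times[0,N-1]$. These restrictions form a $\Z^{d-1}$-SFT, and $X^{(d)}[m]$ is a factor of it.

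We prove (1). If $k=1$, then $X^{(1)}[m]$ is finite. Assume $k\geq2$, and write the points of $\Z^d$ as $(i,u,w)\in\Z\times\Z^{k-1}\times\Z^{d-k}$. Let $\B=\A^{[-m,m]^{d-k}}$. For $x\in X^{(1)}$, let $x[i,u]\in\B$ be the letter $w\mapsto x_{(i,u,w)}$. Define
\[\Sigma=\Big\{\big(x[0,u],\dots,x[N-1,u]\big)_{u\in\Z^{k-1}} : x\in X^{(1)}\Big\}\subset(\B^N)^{\Z^{k-1}}.\]
This is a subshift, being a continuous equivariant image of $X^{(1)}$.

\Claim{The subshift $\Sigma$ is effective.}
\begin{claimproof}
A finite pattern over $\B^N$ describes a finite pattern $p$ over $\A$. It occurs in $\Sigma$ if and only if $p$ extends to a point of $X^{(1)}$. By compactness, this fails if and only if there is a cube $Q_M$, containing the support of $p$, on which no extension of $p$ obeys the finitely many rules of $X^{(1)}$. For given $p$ and $M$ this is a finite check. So the patterns which do not occur in $\Sigma$ can be enumerated.
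\end{claimproof}

By Theorem~\ref{theorem:Simulation}, the subshift $\widetilde\Sigma\subset(\B^N)^{\Z\times\Z^{k-1}}$ is sofic. Let $O$ be the finite subshift made of the $N$ configurations $(i,u)\mapsto i+c\bmod N$, for $c\in\{0,\dots,N-1\}$. Apply to the sofic subshift $\widetilde\Sigma\times O$ the letter to letter map
\[\big((b_0,\dots,b_{N-1}),\,a\big)\longmapsto b_a.\]
The pair defined by $x\in X^{(1)}$ and $c$ is sent to $(i,u)\mapsto x[i+c,u]$, because $x$ has period $Ne_1$. This is the restriction of $\s^{ce_1}x$ to $W_m$. Since $X^{(1)}$ is invariant, the image is exactly $X^{(1)}[m]$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:Sofic}}

The lattice $\Q L\cap\Z^d$ is a direct summand of $\Z^d$, in which $L$ has finite index. In case (a) we change the basis of $\Z^d$, and in cases (b) and (c) we permute the coordinates. We may then assume that $L$ has finite index in $\Z^k\times\{0\}$. In all cases $X$ is block gluing. Let $g$ be its gap for the condition assumed, and let $n\in\N$.

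The subshift $X$ glues $W_n$ and the complement of $W_{n+g}$. In cases (a) and (b), this is the uniform filling property for the unbounded box $W_n$. In case (c), let $x,y\in X$. First glue $x$ on $\{p_d\leq n\}$ with $y$ on $\{p_d>n+g\}$. Then glue the result on $\{p_d\geq-n\}$ with $y$ on $\{p_d<-n-g\}$.

Put $m=n+g+r$. Take $Z=X^{(1)}[m]$ in cases (a) and (b), and $Z=X^{(d)}[m]$ in case (c). By Propositions~\ref{prop:Period} and~\ref{prop:Reference}, $Z$ is a nonempty sofic subshift of $X[m]$. By Proposition~\ref{prop:Criterion}, $X[n]$ is sofic.

Finally let $\phi:X\to\B^L$ be continuous and $L$-equivariant. The letter $\phi(x)_0$ depends on finitely many coordinates of $x$, so $\phi(x)$ depends only on $x|_{W_n}$ for some $n$. Thus $\phi(X)$ is a factor of $X[n]$ with the action restricted to the finite index sublattice $L$. Hence $\phi(X)$ is sofic.\qed

\begin{remark}
Theorem~\ref{theorem:Sofic} passes to factors. If a sofic $\Z^d$-subshift has a strongly irreducible SFT cover, then all its projective subactions are sofic. So a non-sofic effective subshift can never be simulated, as in Theorem~\ref{theorem:Simulation}, by a projective subaction of a factor of a strongly irreducible SFT, however many dimensions are added.
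\end{remark}

\section{Block gluing subshifts}\label{section:BlockGluing}

In Theorems~\ref{theorem:Stability} and~\ref{theorem:Sofic}(a), block gluing is not enough. Examples of rank one which separate the mixing conditions are given in~\cite{Schraudner-2015}. The following construction works for every sublattice which is not axial. It adapts the folklore mirror subshift and the usual counting argument for it.

\begin{proposition}\label{prop:Mirror}
Let $L\subset\Z^d$ be a sublattice which is not axial. There is a block gluing $\Z^d$-SFT $X$ such that $P_L(X)$ is not sofic. In particular $X$ is not stable along $L$.
\end{proposition}

\begin{proof}
Let $k$ be the rank of $L$. Since $L$ is not axial, there is an index $h$ such that $e_h\notin\Q L$ and the $h$-th coordinate does not vanish on $L$. Choose a basis of $L$ containing a vector $v$ with $v_h\neq0$, and let $L_0$ be the lattice generated by the other $k-1$ vectors. Put $a=v_he_h$ and $b=v-a$. The sum $\Lambda=L_0\oplus\Z a\oplus\Z b$ is direct, since its rational span $\Q L+\Q e_h$ has dimension $k+1$.

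The alphabet is $\{\#\}\cup\{0,1\}^3$. A site is \define{open} if its letter is not $\#$. The three bits at an open site $q$ are denoted $\alpha(q)$, $\beta(q)$ and $\mu(q)$. The SFT $X$ is defined by the following rules, for all $q\in\Z^d$.
\begin{enumerate}
\item If $q$ and $q+v$ are open, then $q+a$ and $q+b$ are open.
\item Two open sites have the same bit $\alpha$ if they differ by $a$, the same bit $\beta$ if they differ by $b$, and the same bit $\mu$ if they differ by $a-b$.
\item If $q$ is open and $\mu(q)=1$, then $\alpha(q)=\beta(q)$.
\end{enumerate}

\Claim{The subshift $X$ is block gluing with gap $\|v\|$.}
\begin{claimproof}
Let $x,y\in X$ and let $E,F$ be boxes with $\dist(E,F)>\|v\|$. Write $x$ on $E$, $y$ on $F$, and $\#$ elsewhere. The vectors $v,a,b,a-b$ have norm at most $\|v\|$, so two open sites which differ by one of them lie in the same box. This gives rule (2), and rule (3) is clear. If a box contains $q$ and $q+v$, it also contains $q+a$ and $q+b$, whose coordinates are all coordinates of $q$ or of $q+v$. This gives rule (1).
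\end{claimproof}

\Claim{Let $x\in X$ be open on $L$, and let $p\in L_0$ satisfy $\mu(p)=1$. Then $\alpha(p-tv)=\beta(p+tv)$ for all $t\in\Z$.}\label{claim:Mirror}
\begin{claimproof}
The sites $p+ia+jb$ with $i=j$ are open. By rule (1) and induction on $|i-j|$, all the sites $p+ia+jb$ are open. Let $q=p+ta-tb$. Rule (2) gives $\alpha(q)=\alpha(p-tv)$, $\beta(q)=\beta(p+tv)$ and $\mu(q)=1$. Rule (3) concludes.
\end{claimproof}

Identify $L$ with $\Z^{k-1}\times\Z$, writing $(p,t)$ for $p+tv$ with $p\in L_0$. Let $K=[1,n]^k$, and let $f:L\to\{0,1\}$ vanish outside $K$. Put the letter
\[\big(f(p,-j),\ f(p,i),\ \mathbf 1_{i+j=0}\big)\]
at each site $p+ia+jb\in\Lambda$, and the letter $(0,0,0)$ outside $\Lambda$. This configuration obeys the three rules. Its restriction $y^f\in P_L(X)$ has the letter $(f(p,-t),f(p,t),\mathbf 1_{t=0})$ at $(p,t)$.

Suppose that $P_L(X)$ is a letter to letter image of an SFT $S$ on $L$, whose forbidden patterns have diameter at most $r'$. Choose a preimage of each $y^f$. There are $2^{n^k}$ functions $f$, while the collar $(K+[-r',r']^k)\setminus K$ has $O(n^{k-1})$ sites. For large $n$, the preimages of some $y^f$ and $y^{f'}$ with $f\ne f'$ agree on the collar. Taking the second on $K$ and the first elsewhere gives a point of $S$.

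The image of this point belongs to $P_L(X)$, is open everywhere, and has $\mu(p,0)=1$ for all $p$. For $(p,t)\in K$ it has $\alpha(p,-t)=f(p,t)$ and $\beta(p,t)=f'(p,t)$. Claim~\ref{claim:Mirror} gives $f=f'$, a contradiction.
\end{proof}

Together with Theorem~\ref{theorem:Sofic}(c), this determines the hyperplanes along which block gluing forces soficity.

\begin{corollary}\label{cor:Hyperplane}
Let $L\subset\Z^d$ have rank $d-1$. The subshift $P_L(X)$ is sofic for every block gluing $\Z^d$-SFT $X$ if and only if $L$ lies in a coordinate hyperplane.
\end{corollary}

We have not proved stability in rank $k\geq2$. The screens of Section~\ref{section:Stability} would then have to form a connected grid, and inserting a new part of the grid could damage the parts already written. We also leave open whether the uniform filling property suffices in Theorem~\ref{theorem:Stability} when $d\geq3$, or for non-axial sublattices in Theorem~\ref{theorem:Sofic}. It would be interesting to know which sofic $\Z^k$-subshifts, for $k\geq2$, are projective subactions of strongly irreducible SFTs.

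\begin{thebibliography}{99}

\bibitem{Aubrun-Sablik-2013}
N.~Aubrun and M.~Sablik, \emph{Simulation of effective subshifts by two-dimensional subshifts of finite type}, Acta Appl. Math. \textbf{126} (2013).

\bibitem{Boyle-Pavlov-Schraudner-2010}
M.~Boyle, R.~Pavlov and M.~Schraudner, \emph{Multidimensional sofic shifts without separation and their factors}, Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem{Crumiere-Sablik-Schraudner-2013}
A.~Crumi\`ere, M.~Sablik and M.~Schraudner, \emph{Speed of convergence for the realization of an effective subshift by a multidimensional SFT or Sofic}, arXiv preprint (2013).

\bibitem{Durand-Romashchenko-Shen-2012}
B.~Durand, A.~Romashchenko and A.~Shen, \emph{Fixed-point tile sets and their applications}, J. Comput. System Sci. \textbf{78} (2012).

\bibitem{Hochman-2009}
M.~Hochman, \emph{On the dynamics and recursive properties of multidimensional symbolic systems}, Invent. Math. \textbf{176} (2009).

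\bibitem{Hochman-2025}
M.~Hochman, \emph{Irreducibility and periodicity in $\Z^2$ symbolic systems}, Discrete Analysis 2025:17, arXiv:2401.02273.

\bibitem{Lightwood-2003}
S.~Lightwood, \emph{Morphisms from non-periodic $\Z^2$ subshifts I: constructing embeddings from homomorphisms}, Ergodic Theory Dynam. Systems \textbf{23} (2003).

\bibitem{Pavlov-Schraudner-2015}
R.~Pavlov and M.~Schraudner, \emph{Classification of sofic projective subdynamics of multidimensional shifts of finite type}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem{Robinson-Sahin-2001}
E.~A.~Robinson, Jr. and A.~A.~\c{S}ahin, \emph{Modeling ergodic, measure preserving actions on $\Z^d$ shifts of finite type}, Monatsh. Math. \textbf{132} (2001).

\bibitem{Schraudner-2015}
M.~Schraudner, \emph{One-dimensional projective subdynamics of uniformly mixing $\Z^d$ shifts of finite type}, Ergodic Theory Dynam. Systems \textbf{35} (2015).

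\bibitem{Ward-1994}
T.~Ward, \emph{Automorphisms of $\Z^d$-subshifts of finite type}, Indag. Math. (N.S.) \textbf{5} (1994).

\end{thebibliography}

\end{document}
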